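\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\setlist{noitemsep,topsep=3pt}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\indeg}{in}
\newcommand{\ph}{\varphi}

\title{Opening minimal accessible orientations\\ on every orientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albenque and Poulalhon proved that a plane map with a minimal accessible orientation is the closure of a unique accessible blossoming tree, even when the root is not on the outer face. We extend their theorem to all orientable surfaces under the same two hypotheses: a map of genus $g$ with a possibly fractional orientation is the closure of an accessible blossoming unicellular map of genus $g$ if and only if the orientation is minimal and accessible.

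In positive genus there may be several such openings. We parametrize all of them by flows towards the root, each flow selecting exactly one opening through an inequality on every edge. A canonical opening of a map with $n$ edges is computed in time $O(n\log(g+2))$. This is linear on every fixed surface, and improves the quadratic bound of Albenque and Poulalhon on the sphere.

We also show that the theorem fails on every non-orientable surface, and that uniqueness cannot be restored by a condition that ignores the stems. As an application, we obtain a bijection for Eulerian orientations in all homology classes.
\end{abstract}

\section*{Introduction}

Many formulas for planar maps are explained by cutting a map open into a \emph{blossoming tree}, that is, a spanning tree with dangling half-edges which can be matched again to restore the missing edges. Schaeffer did this for Eulerian maps~\cite{Sch}, and Poulalhon and Schaeffer for simple triangulations~\cite{PS}. Bernardi~\cite{B07} identified what such constructions need: an orientation that is \emph{minimal} (no cycle turns counterclockwise) and \emph{accessible} (every vertex can reach the root).

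Albenque and Poulalhon~\cite[Theorem~2.3]{AP} then freed the root from the outer face. They proved that every plane map with a minimal accessible orientation splits in a unique way into a spanning tree directed towards the root and a set of clockwise closure edges. Together with Felsner's theory of $\alpha$-orientations~\cite{Fel}, this gives a general method for designing bijections. Their opening algorithm is quadratic in general, and they give a separate linear one for $d$-angulations.

\bigbreak

In positive genus, trees are replaced by maps with one face. Bernardi and Chapuy~\cite{BC} extended the contour algorithm of~\cite{B07} to the orientations they call left-connected, but the unicellular submap it produces may have smaller genus than the surface. Despr\'e, Gon\c calves and L\'ev\^eque~\cite{DGL} pointed out that this algorithm can fail on minimal accessible orientations of the torus. They made it work for toroidal triangulations by choosing an orientation whose dual has no directed non-contractible cycle. Lepoutre~\cite{Lep} treated every genus for the orientation given by distances in the dual. Do{\l}\k{e}ga and Lepoutre~\cite{DL} extended his bijection to pointed maps and to non-orientable surfaces. In another direction, one can keep a spanning tree and give up the planarity of the closure~\cite{B08,FG}.

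Each of the constructions that preserve the genus thus requires a special orientation. Lepoutre~\cite[Introduction]{Lep} asked for a systematic scheme, and named as the main difficulty the characterization of the orientations that yield a unicellular submap of full genus.

\bigbreak

Our main result, Theorem~\ref{thm:main}, provides such a scheme with no hypothesis beyond the planar ones. Every minimal accessible orientation, on any orientable surface and for any position of the root and of the outer face, can be opened into an accessible unicellular map of full genus. Both hypotheses are necessary.

The opening is selected by a flow towards the root, which we call a \emph{drain}. We read the drain as a length function on the dual map, take a tree of shortest paths, and break ties with the contour order. Under a regularity condition, which can always be met, each drain selects exactly one opening, and every accessible opening is selected by some drain. On the sphere the zero drain is enough, and we recover the theorem of~\cite{AP} with a linear-time algorithm. For an Eulerian orientation the orientation is its own drain, and the blossoming maps are described by inequalities between neighbouring labels.

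Several ingredients are borrowed. The duality between flows and distances in the dual is classical, see~\cite{KNK}. Erickson, Fox and Lkhamsuren~\cite{EFL} use a flow with prescribed imbalances, along with homology signatures, to make shortest paths on a surface unique. Our way of breaking ties extends the leftmost geodesic tree of~\cite{DL}. We compute it with a right-first search, a standard tool for planar graphs~\cite{RWW}.

\bigbreak

Three points are left open. For an arbitrary orientation, our canonical drain is computed from the whole map, so the corresponding blossoming maps are described with the help of their closure. Proposition~\ref{prop:nolocal} shows that the stems must play some role, but a simpler description may exist. Next, we treat all homology classes of $\alpha$-orientations alike and do not choose one among them. Finally, we do not know whether the factor $\log(g+2)$ can be removed from the running time.

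\paragraph{Outline} Section~\ref{sec:def} fixes the terminology. Section~\ref{sec:main} states and proves the main theorem, up to one proposition on trees, and shows its limits. Section~\ref{sec:old} relates it to earlier bijections, and Section~\ref{sec:euler} applies it to Eulerian orientations. Section~\ref{sec:algo} describes the opening algorithm and proves the remaining proposition.

\section{Maps, contours and orientations}\label{sec:def}

\subsection{Maps and contours}

A \emph{map} is a connected graph embedded in a closed oriented surface so that the faces are open discs, considered up to orientation-preserving homeomorphism. Loops and multiple edges are allowed. A map is \emph{unicellular} if it has one face. Throughout, $M$ is a map of genus $g$ with $n\ge1$ edges. It has a \emph{root corner}, incident to the vertex $r$ and to the face $\ph_0$, and an \emph{outer face} $f$. No relation is assumed between $f$ and the root.

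Every edge has two \emph{sides}, and each side belongs to a face. The sides of a face are ordered cyclically by walking along its boundary with the face on the left. We write $s^+$ for the successor of a side $s$, and $\bar s$ for the other side of the same edge. The side that follows the root corner is $s_0$.

We identify the edges of $M$ with those of the dual map $M^\star$. A \emph{cotree} is a spanning tree $C$ of $M^\star$. The complements $U=M\setminus C$ of cotrees are exactly the spanning unicellular submaps of genus $g$. The \emph{contour} of $C$ starts at $s_0$ and follows the rule
\begin{equation}\label{eq:contour}
s\longmapsto s^+\ \text{ if the edge of $s$ is not in $C$},\qquad
s\longmapsto (\bar s)^+\ \text{ otherwise.}
\end{equation}
In $M$, this walk goes once around the face of $U$. It passes by every vertex, and moves from one vertex to another only along edges of $U$. In $M^\star$, it is the usual tour of the tree $C$. It therefore visits each side once, in an order that we denote by $\prec$, and has the following two properties.
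\begin{enumerate}[label=(C\arabic*)]
\item Let $e\in C$ and let $Z$ be the component of $C\setminus\{e\}$ that does not contain $\ph_0$. The sides of the faces of $Z$ form an interval for $\prec$. This interval begins just after the side of $e$ outside $Z$, and ends with the side of $e$ inside $Z$.
\item The sides of each face appear in their cyclic order. For $\ph_0$ this order begins with $s_0$. For any other face it ends with the side of the edge of $C$ that leads towards $\ph_0$.
\end{enumerate}
If $C$ is any subtree of $M^\star$ containing $\ph_0$, rule~\eqref{eq:contour} likewise visits exactly the sides of the faces of $C$.

\subsection{Orientations}

An \emph{orientation} $O$ gives to the two directions of each edge non-negative weights of sum~$1$. This includes the fractional orientations of~\cite{AP}. The directions of positive weight are the \emph{arcs}, and $\out(v)$ and $\indeg(v)$ are the total weights of the arcs leaving and entering $v$. An edge is \emph{saturated} if it carries only one arc. The orientation is \emph{ordinary} if all edges are saturated. It is \emph{accessible} if from every vertex some path of arcs leads to $r$.

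A saturated edge $e$ has a left side $e^L$, in a face $L(e)$, and a right side $e^R$, in a face $R(e)$. A contour that follows $e$ does so forwards along $e^L$ and backwards along $e^R$. The \emph{dual digraph} $D$ has the faces as vertices, and one \emph{dual arc} from $L(e)$ to $R(e)$ for each saturated edge $e$. We denote this dual arc by $e$ as well.

The orientation is \emph{minimal} if every face can be reached from $f$ in $D$. Equivalently, there is no non-empty set $Y$ of faces other than $f$ whose whole boundary can be followed along arcs with $Y$ on the left. On the sphere, by the duality between cycles and cuts, this says that there is no counterclockwise cycle.

Two ordinary orientations are \emph{homologous} if the edges on which they differ, directed as in the first one, form a null-homologous cycle. They then have the same outdegrees. The following result, used only in Section~\ref{sec:euler}, shows that minimality is a normalization.

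\begin{thm}[Propp~\cite{Propp}, see also~\cite{GKL}]\label{thm:propp}
For each choice of the outer face, every homology class of ordinary orientations of $M$ contains exactly one minimal orientation.
\end{thm}

\section{A bijective scheme in arbitrary genus}\label{sec:main}

\subsection{Blossoming maps, closure and openings}

A \emph{blossoming map} is here an oriented unicellular map whose corners may carry dangling half-edges. These are \emph{opening stems}, which are outgoing, and \emph{closing stems}, which are ingoing, in equal numbers. Stems count in the degrees and delimit corners, one of which is the root corner.

If an opening stem is followed along the face by a closing stem, with no stem in between, we may join them into a saturated edge that cuts off a new face on its right. Repeating this until no stem remains gives the \emph{closure}. It is an oriented map with the same genus and the same in- and outdegrees. Its outer face is the one that is never cut off.

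\begin{defn}
An \emph{opening} of $(M,O)$ is a partition $(U,C)$ of the edges in which $C$ is a spanning tree of $D$ directed away from $f$. It is \emph{accessible} if the restriction of $O$ to $U$ is accessible.
\end{defn}

The edges created by a closure form the set $C$ of an opening. Indeed, each new face is entered by exactly one of them, from $f$ or from a face cut off later. Conversely, given an opening, cut each edge of $C$ into two stems. Read from a corner of $f$, the tour of $C$ meets the opening stem of each edge before its closing stem, and these pairs are nested. The closure therefore restores $M$ and $f$. So the openings of $(M,O)$ are the same thing as the blossoming maps with closure $(M,O)$. On the sphere, the accessible openings are the tree-and-closure partitions of~\cite{AP}.

\subsection{Drains and the main theorem}

\begin{defn}
A \emph{drain} is a function $\ell\ge0$ on the arcs such that, at each vertex other than $r$, the sum of $\ell$ over the outgoing arcs is at least its sum over the ingoing arcs. For a saturated edge $e$, we regard $\ell(e)$ as the length of the dual arc $e$. The drain is \emph{regular} if every simple directed cycle of $D$ of length zero separates the surface.
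\end{defn}

Given a drain and an opening $(U,C)$, the \emph{height} $H(\ph)$ of a face $\ph$ is the length of the path from $f$ to $\ph$ in $C$. Along the contour, the height goes up by $\ell(e)$ at the opening stem of $e$ and down by $\ell(e)$ at its closing stem. The \emph{slack} of a saturated edge is
\[
\sigma(e)=\ell(e)+H(L(e))-H(R(e)).
\]
It vanishes on $C$.

\begin{defn}
An opening $(U,C)$ is \emph{adapted} to $\ell$ if every saturated edge $e$ of $U$ satisfies $\sigma(e)\ge0$, with strict inequality when $e^L\prec e^R$.
\end{defn}

\begin{thm}\label{thm:main}
Let $M$ be a map of genus $g$ with $n$ edges, a root corner and an outer face, and let $O$ be an orientation of $M$. Then $(M,O)$ has an accessible opening if and only if $O$ is minimal and accessible. In that case:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for every regular drain there is exactly one adapted opening, and it is accessible;
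\item every accessible opening is adapted to some regular drain;
\item there is a canonical regular drain, which is zero if $g=0$, and the opening adapted to it can be computed in time $O(n\log(g+2))$.
\end{enumerate}
\end{thm}

The inductive proof of~\cite{AP} relies on planarity, and its uniqueness statement is false as it stands when $g\ge1$. For example, a one-vertex map with two faces has one accessible opening for each dual arc from $f$ to the other face. We argue differently, and start with the reason for introducing drains.

\begin{lem}\label{lem:access}
An opening adapted to a drain is accessible.
\end{lem}

\begin{proof}
Let $X$ be the set of vertices that cannot reach $r$ in $U$, and suppose that it is not empty. No arc of $U$ leaves $X$. Hence all edges between $X$ and its complement are saturated, and those leaving $X$ belong to $C$. Let $E^+$ and $E^-$ be the sets of edges leaving and entering $X$.

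The variations of $H$ around a vertex sum to zero. When we add these sums over $X$, the edges with both ends in $X$ cancel, so
\[
\sum_{e\in E^-}\big(H(R(e))-H(L(e))\big)=\sum_{e\in E^+}\big(H(R(e))-H(L(e))\big)=\sum_{e\in E^+}\ell(e).
\]
Since $r\notin X$ and $\ell$ is a drain, it follows that
\[
\sum_{e\in E^-}\sigma(e)=\sum_{e\in E^-}\ell(e)-\sum_{e\in E^+}\ell(e)\le0 .
\]
All slacks are non-negative, so they vanish on $E^-$.

The contour starts at $r$. It first arrives in $X$ along an edge $e\in U\cap E^-$, which it follows forwards and has not followed before. Thus $e^L\prec e^R$, which forces $\sigma(e)>0$, a contradiction.
\end{proof}

We next construct regular drains from tree--cotree decompositions~\cite{Epp}. Suppose that $O$ is accessible, and let $T$ be a spanning tree of arcs directed towards $r$. The edges outside $T$ form a connected spanning subgraph of $M^\star$, so they contain a cotree $C_0$. We impose nothing on the directions of its edges. By Euler's formula, $2g$ edges lie outside $T\cup C_0$. Choose an arc $u\to v$ on each of them, and consider two walks: the path of $T$ from $u$ to $r$, and the arc followed by the path of $T$ from $v$ to $r$. Let $\ell_{T,C_0}$ give to each arc the number of these $4g$ walks that use it.

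\begin{lem}\label{lem:drain}
The function $\ell_{T,C_0}$ is a regular drain with values in $\{0,\dots,4g\}$. If $(U,C)$ is an accessible opening and $T\subseteq U$, then $(U,C)$ is adapted to $\ell_{T,C}$.
\end{lem}

\begin{proof}
Each walk ends at $r$ and uses no arc twice, so we get a drain bounded by $4g$. Let $\Gamma$ be the union of $r$ and of the walks. It is obtained from the unicellular map $M\setminus C_0$ by repeatedly deleting vertices of degree one other than $r$. Its complement in the surface is therefore an open disc. A simple cycle of $D$ of length zero avoids $\Gamma$, so it lies in this disc and separates the surface.

When $C_0=C$, the drain vanishes on $C$. Then $H=0$ and $\sigma=\ell_{T,C}\ge0$. A saturated edge of $U$ with zero slack is an edge of $T$ outside $\Gamma$. It is a bridge of $U$ directed towards the part that contains $r$, so the contour first follows it backwards.
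\end{proof}

The \emph{canonical drain} is obtained by choosing $T$ and then $C_0$ by breadth-first searches from $r$ and $\ph_0$. The searches scan edges in rotation order, starting from the root corner. On a remaining edge that is not saturated, we choose the arc that the first search scans first. The result depends only on the rooted oriented map, and it is zero when $g=0$.

The last ingredient deals with ties between shortest paths. Let $D'$ be a subgraph of $D$ in which every face can be reached from $f$. Call an opening $(U,C)$ \emph{extremal in $D'$} if $C\subseteq D'$ and $e^R\prec e^L$ for all $e\in D'\setminus C$. Ancestors in $C$ are taken with respect to the root $f$, and a face counts as its own ancestor.

\begin{prop}\label{prop:tree}
One can compute in time $O(n)$ an opening $(U,C)$ with $C\subseteq D'$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item no other opening is extremal in $D'$;
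\item if $e\in D'\setminus C$ and $e^L\prec e^R$, then $R(e)$ is an ancestor of $L(e)$ in $C$.
\end{enumerate}
\end{prop}

The proof is given in Section~\ref{sec:algo}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If an accessible opening $(U,C)$ exists, then $C$ shows that $O$ is minimal and $U$ shows that it is accessible. Assume from now on that $O$ has these two properties. Lemma~\ref{lem:drain} proves~(b) and shows that the canonical drain is regular. The existence of an accessible opening will thus follow from~(a). The running time in~(c) is established in Section~\ref{sub:cost}.

To prove~(a), let $\ell$ be a regular drain. Let $d(\ph)$ be the distance from $f$ to $\ph$ in $D$, which is finite by minimality. Let $D'$ consist of the dual arcs $e$ with $d(R(e))=d(L(e))+\ell(e)$. Every face can be reached from $f$ in $D'$.

An opening has non-negative slacks if and only if $H=d$, that is, if and only if $C\subseteq D'$. In that case the edges of slack zero are those of $D'$. Hence an opening is adapted to $\ell$ exactly when it is extremal in $D'$. By Proposition~\ref{prop:tree}(i) and Lemma~\ref{lem:access}, it remains to show that the opening $(U,C)$ given by the proposition is extremal.

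Suppose that some $e\in D'\setminus C$ has $e^L\prec e^R$. By Proposition~\ref{prop:tree}(ii), $e$ and the path of $C$ from $R(e)$ to $L(e)$ form a simple directed cycle $K$ of $D'$. Its length is the total variation of $d$ along it, which is zero. By regularity, $K$ separates the surface into two parts. It crosses each of its edges from left to right, so their tails all lie in one part and their heads in the other.

The only edge of $U$ crossed by $K$ is $e$, and the contour first follows $e$ from tail to head. So $r$ lies in the part that contains the tails. No arc enters this part, hence the head of $e$ cannot reach $r$. This contradicts accessibility.
\end{proof}

\begin{cor}\label{cor:bij}
For every $g\ge0$, closure is a bijection between
\begin{itemize}
\item the accessible blossoming maps of genus $g$ that are adapted to the canonical drain of their closure, and
\item the maps of genus $g$ with a root corner, an outer face and a minimal accessible orientation.
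\end{itemize}
It preserves the indegree and the outdegree of every vertex.
\end{cor}

Any other rule that assigns a regular drain to each oriented map of a family gives a bijection in the same way. Sections~\ref{sec:old} and~\ref{sec:euler} use two rules for which the closure is not needed to tell whether a blossoming map is adapted.

\subsection{Two obstructions}

On the sphere, the opening is singled out by a property of the oriented submap $U$ alone, namely accessibility. No property of this kind can work in positive genus.

\begin{prop}\label{prop:nolocal}
Let $g\ge1$. There is no set $\mathcal U$ of rooted oriented unicellular maps, without stems, such that every minimal accessible ordinary orientation of a map of genus $g$ has exactly one opening with $U\in\mathcal U$. This remains true if the root corner is required to lie in the outer face.
\end{prop}

\begin{proof}
Consider the one-vertex map whose two faces have boundary words
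\[
abc\qquad\text{and}\qquad \Big(\prod_{i=1}^{g-1}x_iy_ix_i^{-1}y_i^{-1}\Big)\,a^{-1}b^{-1}c^{-1}.
\]
Let the second face be outer, with the root corner at the start of its word. All orientations are accessible. An ordinary orientation is minimal when at least one of $a,b,c$ has the outer face on its left, so $7\cdot4^{g-1}$ of them are minimal.

The cotrees are $\{a\}$, $\{b\}$ and $\{c\}$. Deleting any one of them leaves the same rooted unicellular map, whose word is a product of $g$ commutators. Suppose that $\mathcal U$ contains $k$ ordinary orientations of this map. The direction of the deleted edge is forced in an opening, so there are $3k$ pairs made of an ordinary orientation and an opening with $U\in\mathcal U$. But $3$ does not divide $7\cdot4^{g-1}$.
\end{proof}

On a non-orientable surface, a blossoming map can still be closed once a direction is chosen along its face. The outer face inherits this direction, and every closure edge incident to the outer face follows it. Call an orientation \emph{minimal} if it arises from some closure, with the given directed outer face. On an oriented surface this is our earlier definition.

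\begin{prop}
Every closed non-orientable surface carries a map with a minimal accessible orientation that is not the closure of an accessible blossoming map.
\end{prop}

\begin{proof}
Take two vertices $r$ and $v$, an edge $a$ from $v$ to $r$, and two edges $b,c$ from $r$ to $v$. Glue a face along $ab$ and a directed outer face along $acb^{-1}c$. This is a map on the projective plane, and its orientation is accessible.

An opening must cut exactly one of $a$ and $b$, and only $a$ follows the direction of the outer face. Cutting $a$ shows that the orientation is minimal, but it leaves no arc out of $v$. For the other surfaces, insert $x_1x_1\cdots x_jx_j$ after $a$ in the outer word, where the $x_i$ are loops at $r$.
\end{proof}

\section{Earlier bijections as special cases}\label{sec:old}

Call an opening \emph{well-oriented} if it is adapted to the zero drain. This means that the contour first follows each saturated edge of $U$ backwards.

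\subsection{Plane maps}

\begin{cor}\label{cor:plane}
A vertex-rooted plane map with a minimal accessible orientation has a unique tree-and-closure partition. It can be computed in time $O(n)$, wherever the root lies.
\end{cor}

\begin{proof}
Choose any root corner at $r$. The zero drain is regular on the sphere. In an accessible opening, $U$ is a tree whose saturated edges point towards $r$, so the opening is well-oriented. Now apply Theorem~\ref{thm:main}.
\end{proof}

The first sentence is Theorem~2.3 of~\cite{AP}, where the algorithm is quadratic. After contraction of the root face, as in~\cite{AP}, the corollary also gives their linear-time opening of $d$-angulations of a polygon, with no use of face degrees or girth.

\subsection{Well-oriented openings in positive genus}

When the root corner lies in $f$, a well-oriented opening is what the contour algorithm of~\cite{BC,DGL} produces when it keeps the full genus. Such an opening need not exist. The map with one vertex and one face on the torus has four ordinary orientations. All four are minimal and accessible, but only one is well-oriented.

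\begin{prop}\label{prop:well}
Let $O$ be a minimal orientation of $M$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is at most one well-oriented opening. In time $O(n)$ one can find it or decide that there is none.
\item There is one if $O$ is accessible and every simple directed cycle of $D$ separates the surface.
\item There is one for every choice of the root corner if and only if $D$ is acyclic.
\end{enumerate}
\end{prop}

\begin{proof}
Item~(i) is Proposition~\ref{prop:tree} with $D'=D$, followed by a check along the contour. Item~(ii) is Theorem~\ref{thm:main}(a) for $\ell=0$.

Suppose that $D$ is acyclic. If no arc left some non-empty proper set of vertices, the edges entering this set would form a non-empty union of directed cycles of $D$. So $O$ is accessible for every root, and~(ii) applies.

Conversely, let $e$ lie on a directed cycle of $D$, and choose the root corner so that $s_0=e^L$. A well-oriented opening must have $e\in C$. By~(C1), the sides of the subtree $Z$ below $e$ come immediately after $s_0$. The cycle leaves $Z$ through a dual arc $b$, which cannot belong to $C$. Then $b^L\prec b^R$, a contradiction.
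\end{proof}

The uniqueness in~(i) can also be deduced from Bernardi's bijection between spanning trees and outdegree sequences~\cite{B08}, applied to $M^\star$. Item~(ii) covers the orientations of~\cite{DGL}.

If $M^\star$ is bipartite and its edges are directed by increasing distance from $f$, then $D$ is acyclic. Item~(iii) then gives, up to mirror conventions, the opening of~\cite{Lep} when $\ph_0=f$, and the orientable case of the opening of~\cite{DL} in general.

\section{Eulerian orientations in all homology classes}\label{sec:euler}

\subsection{The bijection}

Say that an oriented map, with or without stems, is \emph{outgoing} if $\out(v)\ge\indeg(v)$ at every vertex $v\neq r$. This includes the \emph{Eulerian} orientations, for which equality holds everywhere.

Label the corners of a blossoming map along its face, adding $1$ after each opening stem and subtracting $1$ after each closing stem. Each side of an edge gets the label of its two corners. Call the blossoming map \emph{admissible} if every saturated edge, with label $i$ on its left and $j$ on its right, satisfies
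\[
j\le i+1,\qquad\text{and}\qquad j\le i\ \text{ if the contour first follows it forwards.}
\]

\begin{thm}\label{thm:euler}
For every $g\ge0$, closure is a bijection from the admissible outgoing blossoming maps of genus $g$ to the maps of genus $g$ with a root corner, an outer face and a minimal outgoing orientation. It preserves in- and outdegrees, and both directions take linear time, uniformly in $g$.
\end{thm}

\begin{proof}
The weights of an outgoing orientation form a drain. All dual arcs have length~$1$, so this drain is regular. The labels are the heights up to a constant, so admissible means adapted.

An outgoing orientation is also accessible. Indeed, if no arc leaves a non-empty set of vertices avoiding $r$, then summing the inequalities over this set shows that no arc enters it, which contradicts connectedness. Theorem~\ref{thm:main}(a) now gives the bijection. The running times are justified in Section~\ref{sub:cost}.
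\end{proof}

The orientations of~\cite{Lep,DL} are those for which $j=i+1$ on every edge. Theorem~\ref{thm:euler} applies to all homology classes, including those whose dual digraph has non-separating directed cycles.

\subsection{An enumerative consequence}

Let $e_g(m)$ be the number of pairs made of a rooted $4$-regular map of genus $g$ with $m$ vertices and a homology class of ordinary Eulerian orientations of this map. Let $B=t+\cdots$ be the power series defined by
\[
t=\frac{B\,(1+B+B^2)}{(1+4B+B^2)^2}.
\]

\begin{cor}
For every $g\ge0$, the series $\sum_{m\ge1}(m+2-2g)\,e_g(m)\,t^m$ is a rational function of $B$. In particular, it is algebraic.
\end{cor}

\begin{proof}
The maps in question have $m+2-2g$ faces. By Theorems~\ref{thm:propp} and~\ref{thm:euler}, the series counts by vertices the admissible ordinary blossoming maps of genus $g$ with all in- and outdegrees equal to $2$. We decompose them into schemes and branches, following~\cite{CMS,Lep}. The variations of the labels around a vertex sum to zero, so the slack $\sigma=1+i-j$ is a circulation on the edges of $U$.

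\smallskip\noindent\emph{Trees.} Ignoring stems, repeatedly delete the vertices of degree one other than $r$, and call what remains the \emph{core}. The deleted edges are bridges, so their slack is zero. They satisfy the admissibility condition exactly when they point towards the core.

Call \emph{slot} a closing stem or a tree attached in this way. The top vertex of such a tree carries one opening stem and two slots, in one of three orders. The series of slots thus satisfies $A=1+3tA^2$. Every slot lowers the label by $1$, so its content has no effect on the conditions in the core.

\smallskip\noindent\emph{Branches.} Cut the core into \emph{branches} at $r$ and at its vertices of degree at least three. Along a branch the circulation is constant, and the contour first follows all edges in the same direction. In an admissible map, the edges of a branch therefore all point the same way: with the circulation if it is non-zero, and against the first passage otherwise.

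Each inner vertex of a branch then carries one opening stem and one slot. Among their six placements, one raises the label along the left side by $1$, one lowers it by $1$, and four leave it unchanged. The right side, read in the same direction, has the same increments. The branches with total increment $\Delta$ are counted by
\[
[x^\Delta]\,\frac1{1-tA\,(x+4+x^{-1})}=\frac{1+4B+B^2}{1-B^2}\,B^{|\Delta|}.
\]
Here we used $tA=B/(1+4B+B^2)$ and $A=(1+4B+B^2)/(1+B+B^2)$, which follow from the equations defining $A$ and $B$.

\smallskip\noindent\emph{Schemes.} Replace each branch by one directed edge, and keep the root corner and the positions of the opening stems and slots at the remaining vertices. By Euler's formula, only finitely many \emph{schemes} arise in genus $g$.

Fix one of them, with $k$ edges. The slack of each branch is an affine function, with integer coefficients, of the increments $(\Delta_1,\dots,\Delta_k)$. Admissibility requires it to be at least $0$ or at least $1$, according to the contour of the scheme. The allowed vectors are thus the integer points of a rational polyhedron. Splitting it according to the signs of the $\Delta_i$ shows that the sum of $B^{|\Delta_1|+\cdots+|\Delta_k|}$ over these points is rational in $B$, see~\cite[Chapter~4]{Sta}. The other factors in the weight of the scheme are powers of $t$, of $A$ and of $(1+4B+B^2)/(1-B^2)$, which are all rational in $B$.
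\end{proof}

For $g=0$ the core is the root vertex, and the series is $6tA^2$. This gives Tutte's formula $e_0(m)=\frac{2\cdot3^m}{(m+1)(m+2)}\binom{2m}{m}$.

\section{Opening in two searches}\label{sec:algo}

This section proves Proposition~\ref{prop:tree} and the claims on running times. Recall that $D'$ is a subgraph of $D$ in which every face can be reached from $f$.

\subsection{Description of the algorithm}

\paragraph{First search.} We build a path $P$ from $f$ to $\ph_0$, starting from its end. Suppose that we have chosen distinct faces $\ph_0,\dots,\ph_i$ and dual arcs $e_1,\dots,e_i$ of $D'$, where $e_j$ goes from $\ph_j$ to $\ph_{j-1}$. If $\ph_i=f$, we stop.

Otherwise, list the sides of $\ph_i$ in cyclic order, beginning with $s_0$ if $i=0$ and ending with $e_i^L$ if $i>0$. Call a dual arc $a\in D'$ entering $\ph_i$ \emph{eligible} if $L(a)$ can be reached from $f$ in $D'$ by a path avoiding $\ph_0,\dots,\ph_i$. Let $e_{i+1}$ be the eligible dual arc whose right side comes last in the list, and put $\ph_{i+1}=L(e_{i+1})$.

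An eligible dual arc exists: by induction, some simple path from $f$ to $\ph_i$ avoids $\ph_0,\dots,\ph_{i-1}$, and we may take its last dual arc.

\paragraph{Second search.} Set $C=P$ and mark the faces of $P$. Walk from $s_0$ according to~\eqref{eq:contour}, until the walk returns to $s_0$. Whenever the current side is $e^L$ for some $e\in D'$ with $R(e)$ unmarked, add $e$ to $C$ and mark $R(e)$ before moving on.

\medskip
At all times, $C$ is a tree on the marked faces, directed away from $f$, and the walk visits only sides of marked faces. When $e$ is added, $e^R$ has not been visited since $R(e)$ was unmarked. Nor has $e^L$ been visited before, since $R(e)$ would then have been marked.

The walk is therefore the contour of the final tree. In particular, it returns to $s_0$ after visiting every side of every marked face once. At the end no dual arc of $D'$ leaves the set of marked faces, and this set contains $f$. So all faces are marked, and we obtain an opening $(U,C)$ with $C\subseteq D'$.

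\subsection{Proof of Proposition~\ref{prop:tree}}

Consider any opening in which the path from $f$ to $\ph_0$ ends with the faces $\ph_i,\dots,\ph_0$ and the dual arcs $e_i,\dots,e_1$ chosen above, where $\ph_i\ne f$. Let $p$ be the dual arc of its tree that enters $\ph_i$. By~(C2), the order $\prec$ on the sides of $\ph_i$ is that of the list used in the first search.

By~(C1), the sides of the faces that are not descendants of $\ph_i$ form an interval, which begins just after $p^R$ and ends with $p^L$. We call it the \emph{middle interval}, and we call \emph{late} the sides that come after it.

\begin{proof}[Proof of \textup{(i)}]
Let $(U',C')$ be extremal in $D'$, and let $\prec$ denote its contour order. We first show that the path from $f$ to $\ph_0$ in $C'$ is $P$. Suppose that the two paths agree from $\ph_0$ back to $\ph_i\ne f$, and let $p$ be as above. It is eligible, thanks to the path of $C'$ leading to it.

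Every descendant of $\ph_i$ other than $\ph_0,\dots,\ph_i$ lies in a subtree hanging from one of these faces. By~(C1), the sides of such a subtree form an interval, which is disjoint from the middle one. So either all of them are late or none is. Let $Y$ be the union of the subtrees whose sides are late. Every late side belongs to a face of $Y\cup\{\ph_0,\dots,\ph_i\}$.

Let $b\in D'$ enter a face of $Y$. If $b\in C'$, then $L(b)$ is the parent of $R(b)$. If $b\notin C'$, then $b^R\prec b^L$ by extremality, so $b^L$ is late. In both cases $L(b)\in Y\cup\{\ph_0,\dots,\ph_i\}$. Since $f\notin Y$, no face of $Y$ can be reached from $f$ by a path avoiding $\ph_0,\dots,\ph_i$.

Now let $a\in D'$ enter $\ph_i$, with $p^R\prec a^R$. Then $a^R$ is late and $a\notin C'$, so $a^L$ is late too. Hence $L(a)\in Y\cup\{\ph_0,\dots,\ph_i\}$, and $a$ is not eligible. This proves that $p=e_{i+1}$, and by induction the path is $P$.

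We now check, step by step, that the second search follows the contour of $C'$ and adds exactly the edges of $C'\setminus P$. If it adds $e$, then $e^R$ has not yet been visited. So $e^L\prec e^R$, and $e\in C'$ by extremality. Conversely, an edge $e\in C'\setminus P$ is first met at $e^L$, by~(C1). At that time $R(e)$ is unmarked, because each marked face is either $f$ or the end of another dual arc of $C'$. So $e$ is added. Therefore $C'=C$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $\prec$ now be the contour order of $C$, and let $e\in D'\setminus C$ satisfy $e^L\prec e^R$. Since $e$ was not added, $R(e)$ was already marked when the walk reached $e^L$.

Suppose first that $R(e)$ is not on $P$, and let $b\in C$ be the dual arc entering it. Then $b^L\prec e^L\prec e^R$. By~(C1), the sides of the subtree below $b$ form an interval that begins just after $b^L$ and contains $e^R$. This interval contains $e^L$, so $L(e)$ is a descendant of $R(e)$.

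Suppose next that $R(e)=\ph_i$ and that $L(e)$ is not a descendant of $\ph_i$. Then $\ph_i\neq f$ and $e^L$ lies in the middle interval, so $e_{i+1}^R\prec e^L\prec e^R$. Moreover, the path of $C$ from $f$ to $L(e)$ avoids $\ph_0,\dots,\ph_i$, so $e$ is eligible. This contradicts the choice of $e_{i+1}$.
\end{proof}

\subsection{Running time}\label{sub:cost}

We use the standard representation of a map by pointers, with unit cost for operations on integers of $O(\log n)$ bits.

The second search spends constant time on each side. The first one is carried out by a single depth-first search from $\ph_0$, which follows the dual arcs of $D'$ backwards. It scans the list of each face from last to first, skips the faces already seen, and stops when it reaches $f$.

To see that this finds $P$, observe that every dual arc of $D'$ entering an abandoned face comes from a face that is abandoned or on the stack. An abandoned face thus cannot be reached from $f$ without meeting the stack. So every dual arc discarded at $\ph_i$ is ineligible, while the one retained is eligible, as the rest of the final stack shows. This takes time $O(n)$ and completes the proof of Proposition~\ref{prop:tree}.

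For Theorem~\ref{thm:main}(c), the trees $T$ and $C_0$ are found in linear time. So is the canonical drain, by summing over the subtrees of $T$. It remains to compute the distances $d$, for integer lengths between $0$ and $4g$. In Dijkstra's algorithm, the finite keys in the queue then always lie among $4g+1$ consecutive integers. We store them in a circular array of $4g+1$ buckets, with a balanced binary tree above the array to locate the next non-empty bucket. Each of the $O(n)$ queue operations costs $O(\log(g+2))$, which gives the announced bound.

In Theorem~\ref{thm:euler} all dual arcs have length $1$, so a breadth-first search gives the distances in time $O(n)$. Finally, as in the plane, the closure of a blossoming map is computed in linear time by going at most twice around its face with a stack of opening stems.

\end{document}
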